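\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{ALGEBRAS OF CHARGES IN NONLINEAR ELECTRODYNAMICS}

\bigskip

Charges with zero square remove self-energy and self-force, to all orders, in every electrodynamics whose Lagrangian is a power series in the field invariants. Their motion from a static past exists and is unique up to a collision, and it conserves energy and momentum. We determine all commutative associative algebras of charges that give a finite energy at every order. For randomly placed charges in a weak mean field, the averages are exactly the field and energy of the nonlinear theory with continuous sources.

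\bigskip

\bigskip

A classical point charge has infinite energy, and its own radiation can accelerate it without an external cause [1]. Novikov [2] removed both defects from the linear Maxwell theory by taking the charges from an algebra. He proposed a Jordan algebra, which was expected to produce new effects in nonlinear systems, and an algebra in which each charge has zero square. The second device had been used earlier, in the form of Grassmann charges, by Lusanna, Crater and Alba for the Maxwell field and in the Hamiltonian reduction of Yang--Mills theory [3]. Real theories without self-interaction go back to Frenkel [4]; their dynamics and conservation laws are studied in [5]. These real theories depend on superposition, which assigns a separate field to each charge.

Superposition is lost in a nonlinear theory such as that of Born and Infeld [6]. There the static field of finitely many point charges is known to exist [7], but the convergent weak-field series requires regular sources [8]. A force on a moving charge can be defined under regularity conditions that are verified for a linear higher-derivative theory and presumed for the Born--Infeld theory [9]. We show below that the square-zero algebra gives a theory of point charges for arbitrary nonlinearity (Theorems 1 and 2). It is the only admissible choice for independent charges, and the Jordan algebra fails at fourth order (Theorem 3). It also has the correct macroscopic limit (Theorem 4). To our knowledge, these statements are new.

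We use Heaviside units with unit speed of light. The field equations are
\begin{equation}
\partial_t\bD-\curl\bH=-\bj,\quad \dv\bD=\rho,\quad \partial_t\bB+\curl\bE=0,\quad \dv\bB=0, \tag{1}
\end{equation}
\begin{equation}
\bD=\partial L/\partial\bE,\qquad \bH=-\partial L/\partial\bB. \tag{2}
\end{equation}
Here $L$ is any real power series in $E^2-B^2$ and $(\bE\cdot\bB)^2$ that equals $(E^2-B^2)/2$ plus terms of degree at least four in the fields. The Born--Infeld and Euler--Heisenberg series are examples. Convergence of the series is needed only in Theorem 4.

The charges are $e_a=q_a\theta_a$, $a=1,\dots,N$, with real $q_a$. The units $\theta_a$ generate the associative algebra with relations
\begin{equation}
\theta_a\theta_b=\theta_b\theta_a,\qquad \theta_a^2=0, \tag{3}
\end{equation}
also called the zeon algebra [10]. For $S\subset\{1,\dots,N\}$ put $\theta_S=\prod_{a\in S}\theta_a$, and define $q_S$ likewise. For elements $f=\sum_S\theta_Sf_S$ we have the product rule, and we define the real part:
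\begin{equation}
(fg)_S=\sum_{T\subset S}f_T\,g_{S\setminus T},\qquad \RE f=\sum_Sf_S. \tag{4}
\end{equation}
The real part is taken after all products have been formed. Our fields have $f_\emptyset=0$, so every power series in them terminates.

\bigskip

We begin with charges at rest, $\bB=\bH=0$. In terms of $\bD$, the energy density $W=\bE\cdot\bD-L$ and the electric field are
\begin{equation}
W=\tfrac12D^2+\sum_{n\geq2}w_n(D^2)^n,\qquad \bE=\partial W/\partial\bD=\bD+\bG(\bD). \tag{5}
\end{equation}
The series $\bG$ is odd and starts at degree three. By the inverse Legendre transformation, every choice of the $w_n$ comes from some $L$.

Let $\bC(x)=x/(4\pi|x|^3)$, and let $\Pi=1-\nabla\Delta^{-1}\dv$ be the projection on divergence-free fields. The equations $\dv\bD=\sum e_a\delta(x-x_a)$ and $\curl\bE=0$ take the form
\begin{equation}
\bD=\bD^0-\Pi\bG(\bD),\qquad \bD^0=\sum_ae_a\bC(x-x_a). \tag{6}
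\end{equation}

To specify the class of solutions, let $K\subset\mathbb{R}^3$ be compact. A cutoff for $K$ is a function $\chi\in C_c^\infty$ equal to 1 near $K$. Let $X(K)$ consist of the functions $f$ such that $\chi f\in L^{4/3}$ and $(1-\chi)f\in H^s$ for every cutoff $\chi$ and every $s$. These norms make $X(K)$ a Fr\'echet space.

\medskip

\textbf{Theorem 1.} \emph{For distinct points $x_a$ and any real $q_a$, the static equations have exactly one solution with $\bD_\emptyset=0$ and $\bD_S\in X(\{x_a:a\in S\})$. All coefficients of $W(\bD)$ are absolutely integrable, and}
\begin{equation}
U=\RE\int W\,dx=\sum_{a<b}\frac{q_aq_b}{4\pi|x_a-x_b|}+\sum_{|S|=4,6,\dots}q_S\,u_{|S|}(x_S). \tag{7}
\end{equation}
\emph{Here $x_S=(x_a)_{a\in S}$, and $u_n$ is a symmetric continuous function of $n$ distinct points, independent of $N$. The same $U$ is the limit of the energy of smeared charges, whatever their shapes.}

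\medskip

The proof uses three properties of $X$.

(a) The map $y\mapsto\bC(\cdot-y)$ is continuous from $K$ to $X(K)$. Indeed, $|x|^{-2}$ is locally in $L^{4/3}$, and $\bC$ and its derivatives are square integrable away from the origin.

(b) $\Pi$ is continuous on $X(K)$. It is bounded on $H^s$ and on $L^{4/3}$, and away from the origin its kernel is smooth and homogeneous of degree $-3$ [11]. Given $\chi$, take a cutoff $\chi'$ with $\chi=1$ near its support. Then $\Pi((1-\chi')f)$ lies in every $H^s$, and $\Pi(\chi'f)\in L^{4/3}$. The form of the kernel puts $(1-\chi)\Pi(\chi'f)$ in every $H^s$.

(c) For disjoint $K,K'$, multiplication is continuous from $X(K)\times X(K')$ to $X(K\cup K')\cap L^1$. Take cutoffs $\chi,\chi'$ with disjoint supports, as close to $K,K'$ as desired. Then
\[
fg=\chi f\,(1-\chi')g+\chi'g\,(1-\chi)f+(1-\chi)f\,(1-\chi')g .
\]
The first two terms are in $L^{4/3}$ and are supported near $K\cup K'$. The last is in $L^1$ and in every $H^s$, because $H^s$ is an algebra for $s>3/2$.

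By (4), the coefficient $\bG(\bD)_S$ is a sum of products of fields $\bD_T$ over partitions of $S$ into at least three nonempty sets $T$. The factors have disjoint singular sets. Hence (a)--(c) solve (6) by induction on $|S|$. The solution satisfies $\dv\bD=\rho$, and $\bE=\bD^0+(1-\Pi)\bG$ is a gradient. Conversely, for any solution in our class, each coefficient of $\bD-\bD^0+\Pi\bG$ has zero curl and divergence and lies in $L^{4/3}+L^2$. It therefore vanishes, which proves uniqueness.

Each term of $W_S$ has at least two factors and is integrable by (c). With $n=|S|$, the recursion gives
\[
\bD_S=q_S\bd_n(x;x_S),\qquad \bE_S=q_S\bg_n(x;x_S),\qquad \int W_S\,dx=q_Su_n(x_S).
\]
If the points range over disjoint closed balls $K_a$, then $\bd_n,\bg_n\in X(\bigcup K_a)$ and $u_n$ depend continuously on them. Parity gives $u_n=0$ for odd $n$, and $u_2=\int\bC(x-x_a)\cdot\bC(x-x_b)\,dx$ is the Coulomb energy.

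Finally, spread $e_a$ over $K_a$ with any probability measure $\eta_a$. The recursion is continuous and linear in the field of each charge. So $u_n(x_S)$ is replaced by $\int u_n\prod_{a\in S}d\eta_a$, which tends to $u_n(x_S)$ as the balls shrink. Theorem 1 is proved.

\bigskip

We turn to self-acceleration. Let the charges move on disjoint smooth world lines $\gamma_a$, given by real functions $x=z_a(t)$ with velocities $|\bv_a|<1$ and at rest for $t\leq0$. Then $\rho=\sum e_a\delta(x-z_a)$ and $\bj=\sum e_a\bv_a\delta(x-z_a)$.

Let $\mathcal{A}$ consist of the sums $\sum\theta_Sf_S$ in which $f_S$ is a space-time distribution, smooth outside $\bigcup_{a\in S}\gamma_a$. Near any point, each product in (4) contains at most one singular factor, and the same holds for longer products. Thus $\mathcal{A}$ is a commutative associative algebra that contains $\rho$ and $\bj$ and obeys the Leibniz rule. Equations (1), (2) make sense in $\mathcal{A}$ without regularization.

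Write $f^{(a)}$ for $f$ with $\theta_a$ set to zero. It is smooth near $\gamma_a$. With real masses $m_a>0$, the equation of motion is
\begin{equation}
\frac{d}{dt}\frac{m_a\bv_a}{\sqrt{1-v_a^2}}=\lambda(t)\,q_a\RE\big(\bE^{(a)}+\bv_a\times\bB^{(a)}\big)(t,z_a)+\mathbf{f}_a(t). \tag{8}
\end{equation}
The given smooth real functions $\lambda$ and $\mathbf{f}_a$ vanish for $t\leq0$. They release the charges and set them in motion. The system is closed when $\lambda=1$ and $\mathbf{f}_a=0$.

\medskip

\textbf{Theorem 2.} \emph{For any $L$, masses, charges and distinct initial positions, equations (1), (2), (8) have exactly one maximal solution with world lines as above and fields in $\mathcal{A}$ that coincide for $t<0$ with those of Theorem 1. It exists for all time unless two charges collide. The field $(\bE^{(a)},\bB^{(a)})$ is the field of the other $N-1$ world lines with charge $a$ absent. For a closed system, (8) is equivalent to local conservation of the real total energy and momentum.}

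\medskip

To show this, we first solve (1), (2) for given world lines. Put $\bD=\bE+\mathbf{P}$ and $\bH=\bB-\mathbf{M}$, where $\mathbf{P}$ and $\mathbf{M}$ have degree at least three in the fields. The coefficient $F_S=(\bE_S,\bB_S)$ obeys the linear Maxwell equations with the conserved sources
\begin{equation}
\rho_S-\dv\mathbf{P}_S,\qquad \bj_S+\partial_t\mathbf{P}_S+\curl\mathbf{M}_S. \tag{9}
\end{equation}
The terms $\mathbf{P}_S,\mathbf{M}_S$ contain only the $F_T$ with $T\subsetneq S$. Once these are known, the sources (9) differ from their static values only for $t\geq0$. The unique solution with the required past is the static field plus the retarded field of this difference.

We must check that singularities do not leave the world lines. Let $\Lambda_S$ be the set of nonzero covectors conormal to the $\gamma_a$, $a\in S$. Over $\gamma_a$ they satisfy $\tau+\mathbf{k}\cdot\bv_a=0$, so $|\tau|<|\mathbf{k}|$ and none of them is null. We claim that the wave front set $WF(F_S)$ lies in $\Lambda_S$. Assume this for smaller sets. The sources (9) then have wave front sets in $\Lambda_S$, because locally we only differentiate and multiply by smooth functions. Consequently $WF(\Box F_S)\subset\Lambda_S$.

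Now use the propagation theorem [12]: $WF(u)\setminus WF(\Box u)$ consists of null covectors, and each of them stays in $WF(u)$ along its light ray until it meets $WF(\Box u)$. A null covector in $WF(F_S)$ would thus propagate back to $t<0$. There $F_S$ is independent of time and its wave front set has $\tau=0$, so this is impossible. The claim follows, and $F\in\mathcal{A}$.

The same induction shows that $F_S$ involves only the charges in $S$, which identifies $F^{(a)}$. It also shows that, in the causal past of an open set, $F_S$ depends only on the parts of the world lines lying in that past.

We solve (8) by the method of steps, as in the linear theory [13]. Suppose the motion is known for $t\leq t_0$, and let $8\delta$ be the smallest distance between charges at time $t_0$. (For $N=1$ take $\delta=1$.) Continue the world lines smoothly, with $|\bv_b|<1$, in an arbitrary way up to $t_0+2\delta$. They remain disjoint. Consider the cylinder
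\[
|t-t_0|<2\delta,\qquad |x-z_a(t_0)|<3\delta .
\]
For its points, and for $b\neq a$ and $|t'-t_0|<2\delta$, we have $|x-z_b(t')|>3\delta$. If $t'\geq t_0$, this exceeds $t-t'$. Hence $F^{(a)}$ is smooth in the cylinder and does not depend on the continuation.

So (8) is an ordinary differential equation with known smooth coefficients. For $t_0\leq t\leq t_0+\delta$ the charge stays in a compact part of the cylinder. The force is bounded there, so the momentum stays finite. This extends the solution smoothly and uniquely to $t_0+\delta$. If the steps accumulate at a finite time, then $\delta\to0$. The positions have limits because $|\bv_a|<1$, and two of these limits coincide. This is a collision.

For the conservation laws, the Leibniz rule gives $\partial L=\bD\cdot\partial\bE-\bH\cdot\partial\bB$ in $\mathcal{A}$. Together with (1), this yields the identities
\begin{equation}
\partial_t(\bE\cdot\bD-L)+\dv(\bE\times\bH)=-\bj\cdot\bE, \tag{10}
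\end{equation}
\begin{equation}
\partial_t(\bD\times\bB)_i+\partial_k\big[\delta_{ik}(L+\bB\cdot\bH)-E_iD_k-H_iB_k\big]=-(\rho\bE+\bj\times\bB)_i . \tag{11}
\end{equation}
By (3) and (4), $\RE(\theta_af)=\RE f^{(a)}$. Therefore
\[
\RE(\rho\bE+\bj\times\bB)=\sum_aq_a\RE\big(\bE^{(a)}+\bv_a\times\bB^{(a)}\big)\,\delta(x-z_a),
\]
and $\RE(\bj\cdot\bE)$ is the corresponding density of power. The mechanical momentum density and its flux contribute the left side of (8) times $\delta(x-z_a)$. The total momentum is thus locally conserved exactly when (8) holds with $\lambda=1$, $\mathbf{f}_a=0$. The energy balance follows on multiplying (8) by $\bv_a$. Theorem 2 is proved.

For $N=1$ the right side of (8) is just $\mathbf{f}_1$, so an isolated charge never accelerates itself. For $N\leq3$ the force is that of the retarded Li\'enard--Wiechert fields of the other charges. Nonlinear forces begin with four charges.

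\bigskip

Next we ask which other algebras could replace (3). Let $\theta_1,\dots,\theta_N$ be elements of any commutative associative real algebra with unit, and let $\RE$ be any real linear functional on it. Spread the charge $e_a=q_a\theta_a$ over a ball of radius $\varepsilon_a$, using a fixed smooth nonnegative radial profile. Denote its Coulomb field by $e_a\bC_a$. Equation (6) with $\bD^0=\sum e_a\bC_a$ has a unique solution as a formal series in the $e_a$, with coefficients in every $H^s$. The real energy of degree $2n$ is
\begin{equation}
\sum_{|k|=2n}\RE(\theta^k)\,q^k\,U_k(\varepsilon_1,\dots,\varepsilon_N), \tag{12}
\end{equation}
where $k$ is a multi-index and the real numbers $U_k$ do not depend on the algebra. Odd degrees are absent. Call the algebra \emph{admissible} if (12) has a finite limit as the radii tend to zero independently, for every $L$, every $n$, all distinct positions and all real $q_a$.

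\medskip

\textbf{Theorem 3.} \emph{An algebra is admissible if and only if $\RE$ vanishes on all monomials of even degree, except possibly the square-free ones and those of the form $\theta_a^{2n-1}\theta_b$ with $a\neq b$.}

\medskip

Since (12) is a polynomial in the $q_a$, we can examine each $k$ separately. For square-free $k$ the limit exists by Theorem 1. For the other exceptional monomials, treat the charges as real formal variables. By (6), $\Pi\bE=0$, while $\partial\bD/\partial q_b-\bC_b$ lies in the range of the orthogonal projection $\Pi$. Hence
\begin{equation}
\frac{\partial U}{\partial q_b}=\int\bE\cdot\frac{\partial\bD}{\partial q_b}\,dx=\int\bE\cdot\bC_b\,dx. \tag{13}
\end{equation}
When only $q_a$ is nonzero, $\bD=q_a\bC_a$, because $\Pi$ annihilates radial fields. So for $n\geq2$ the coefficient of $q_a^{2n-1}q_b$ is $2nw_n\int|\bC_a|^{2n-2}\bC_a\cdot\bC_b\,dx$. The field $|\bC_a|^{2n-2}\bC_a$ has a radial potential which, outside the ball $a$, is independent of $\varepsilon_a$. Integration by parts averages this potential over the ball $b$. The limit is
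\begin{equation}
\frac{2n\,w_n}{(4n-3)(4\pi)^{2n-1}}\,|x_a-x_b|^{3-4n}. \tag{14}
\end{equation}
This proves sufficiency.

For necessity, take any remaining $k$ of degree $2n$. Then some $a$ has $k_a=m\geq2$, and $l=2n-m\neq1$. If $n\geq2$, choose $W=D^2/2+(D^2)^n$. The first correction to $\bD^0$ has degree $2n-1$ and is orthogonal to $\bD^0$. The energy of degree $2n$ is therefore
\begin{equation}
\int(\bD^0\cdot\bD^0)^n\,dx. \tag{15}
\end{equation}
For $n=1$ the same holds with a factor $1/2$. It suffices to find positions for which $U_k$ is unbounded as $\varepsilon=\varepsilon_a\to0$, with the other radii fixed and arbitrarily small.

Put $x_a=0$ and $x=r\bn$ with $|\bn|=1$. Then $\bC_a=\varepsilon^{-2}\omega(r/\varepsilon)\bn$, where $\omega\geq0$ is bounded and $\omega(t)=1/(4\pi t^2)$ for $t\geq1$. Let $\Phi(r)$ be the average over $\bn$ of the coefficient of $q^k$ in
\[
\Big|q_a\bn+\sum_{b\neq a}q_b\bC(r\bn-x_b)\Big|^{2n}.
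\]
It is smooth for small $r$. Up to a term independent of $\varepsilon$, the coefficient of $q^k$ in (15) equals
\begin{equation}
4\pi\,\varepsilon^{3-2m}\int_0^{r_0/\varepsilon}\omega(t)^m\,\Phi(\varepsilon t)\,t^2\,dt \tag{16}
\end{equation}
with a small fixed $r_0$. For even $m$, dominated convergence shows that (16) diverges like $\varepsilon^{3-2m}$ if $\Phi(0)\neq0$. For odd $m\geq3$, the symmetry $\bn\to-\bn$ gives $\Phi(0)=0$, and (16) diverges like $\varepsilon^{4-2m}$ if $\Phi'(0)\neq0$.

Both $\Phi(0)$ and $\Phi'(0)$ are continuous in the points $x_b\neq0$, even where these points coincide. So it is enough to test them with all $x_b=-\mathbf{z}$, where $\mathbf{z}$ is a unit vector. Then $\Phi$ is the average of
\begin{equation}
\sum_jc_j(\bn\cdot\bV)^j|\bV|^{l-j},\qquad \bV=\frac{r\bn+\mathbf{z}}{|r\bn+\mathbf{z}|^3}. \tag{17}
\end{equation}
The sum is over $0\leq j\leq\min(m,l)$ with $j\equiv m\pmod2$, and all $c_j>0$. For even $m$ this gives $\Phi(0)>0$.

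For odd $m$, let $u=\bn\cdot\mathbf{z}$, which is uniformly distributed on $[-1,1]$. At $r=0$ we have $\bV=\mathbf{z}$, $\partial_r(\bn\cdot\bV)=1-3u^2$ and $\partial_r|\bV|=-2u$. Hence
\begin{equation}
\Phi'(0)=\sum_j\frac{c_j}{2}\int_{-1}^1\big[ju^{j-1}(1-3u^2)-2(l-j)u^{j+1}\big]du=2(1-l)\sum_j\frac{c_j}{j+2}. \tag{18}
\end{equation}
This is nonzero because $l\neq1$. Theorem 3 is proved.

Suppose now that $N\geq4$ and that the charges are independent, in the sense that $\RE\theta^k=\prod_a\RE\theta_a^{k_a}$ with $\RE1=\RE\theta_a=1$. Apply Theorem 3 to $\theta_a^m$ for even $m$, and to $\theta_a^m\theta_b\theta_c\theta_d$ for odd $m$. It gives $\RE\theta_a^m=0$ for all $m\geq2$. Thus \emph{every admissible algebra of independent charges has the same real parts as (3), (4).} Without independence, the only additional terms in the energy are multiples of the pair potentials (14).

The Jordan algebra of [2] has $\theta_a=1+i_a$ with $i_ai_b=-\delta_{ab}$. It is not associative, but one charge generates the complex numbers, so (12) applies to a single charge. As in (15), the energy of degree four is $w_2\int(\bD^0\cdot\bD^0)^2dx$. Its real part is
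\[
-4w_2q_a^4\int|\bC_a|^4dx,
\]
which diverges like $\varepsilon_a^{-5}$. So this high-order self-effect is infinite whenever $w_2\neq0$, as in the Born--Infeld and Euler--Heisenberg theories. In the algebra (3), the same expression and Theorem 1 give the finite four-body energy
\begin{equation}
u_4=8w_2\int\big[(\bC_1\cdot\bC_2)(\bC_3\cdot\bC_4)+(\bC_1\cdot\bC_3)(\bC_2\cdot\bC_4)+(\bC_1\cdot\bC_4)(\bC_2\cdot\bC_3)\big]dx, \tag{19}
\end{equation}
where now $\bC_a=\bC(x-x_a)$.

\bigskip

The rule (3) discards every term in which a charge occurs twice. We now show that no macroscopic nonlinear effect is lost in this way. Assume that the series (5) converges near zero. Let $\xi=(s,y)$ be a random pair, where $|s|\leq Q$ and $y$ has probability density at most $\kappa$ and lies in the unit ball. Its mean charge density $\rho$ is defined by $\int\rho\zeta\,dx=\EE[s\zeta(y)]$ for test functions $\zeta$. Let $\xi_a=(s_a,y_a)$ be independent copies of $\xi$, and put $x_a=y_a$. Fix $1<p<3/2$ and write $|Z|_p=(\EE|Z|^p)^{1/p}$.

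\medskip

\textbf{Theorem 4.} \emph{There is $Q_0>0$, depending only on $W,\kappa,p$, with the following properties for $Q\leq Q_0$. The perturbation series of the real static equations with density $\rho$ converges to a solution $\bE_\rho=-\nabla\phi$, $\phi(\infty)=0$, with energy $U_\rho$. If $N$ is an independent Poisson variable with any mean $\nu>0$, and $q_a=s_a/\nu$, then}
\begin{equation}
\EE\RE\bE(x)=\bE_\rho(x),\qquad \EE U=U_\rho . \tag{20}
\end{equation}
\emph{If $N$ is fixed and $q_a=s_a/N$, then, with $c$ independent of $N$ and $x$,}
\begin{equation}
\big|\RE\bE(x)-\bE_\rho(x)\big|_p\leq cN^{1/p-1}, \tag{21}
\end{equation}
\begin{equation}
\Big|U-U_\rho-\frac1N\sum_a\Big(s_a\phi(y_a)-\int\rho\phi\,dx\Big)\Big|_p\leq cN^{2/p-2}. \tag{22}
\end{equation}

\medskip

No lower bound on the distances between the charges is assumed. For $p>4/3$ the right side of (22) is $o(N^{-1/2})$. Then $\sqrt N(U-U_\rho)$ is asymptotically normal, with the variance of $s\phi(y)$.

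The proof combines a majorant series, as in [8], with the fact that Poisson averaging turns the product (4) into an ordinary product, which is familiar from Ruelle's algebraic method [14]. The main step is a bound on the singular kernels that is uniform in their order.

Absorb the factor $s_1\cdots s_n$ into $\bd_n,\bg_n,u_n$, so that they become functions of $\xi_1,\dots,\xi_n$. Put $\jx=1+|x|$ and $\alpha=3/p-2\in(0,1)$. For a kernel $f(x;\xi_1,\dots,\xi_n)$ define
\begin{equation}
\|f\|=\sup_x\jx^2|f(x)|_p+\sup_{0<|x-x'|\leq\jx/2}\jx^{2+\alpha}\,\frac{|f(x)-f(x')|_p}{|x-x'|^\alpha}. \tag{23}
\end{equation}
For nonrandom $f$ this is a weighted H\"older norm. Below, $c$ denotes constants depending only on $W,\kappa,p$. If $f$ and $g$ are products of the kernels above and depend on disjoint sets of the $\xi_i$, we claim that
\begin{equation}
\|\bd_1\|\leq cQ,\quad \|fg\|\leq\|f\|\|g\|,\quad \Big|\int fg\,dx\Big|_p\leq c\|f\|\|g\|,\quad \|\Pi f\|\leq c\|f\| . \tag{24}
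\end{equation}

For the first bound, $\bd_1=s\bC(x-y)$, and the estimate is immediate for $|x|\geq5$. For $|x|\leq5$ we use the local integrability of $|\bC|^p$ and the scaling identity
\[
\int|\bC(z+h)-\bC(z)|^p\,dz=c|h|^{3-2p}=c|h|^{\alpha p}.
\]
The integral is finite because $2p<3<3p$. The second and third bounds follow from independence, which gives $|f(x)g(x')|_p\leq|f(x)|_p|g(x')|_p$, and from $\int\jx^{-4}dx<\infty$.

For the last bound, first let $f$ be nonrandom. Fix $x_0$ and put $R=\langle x_0\rangle$. Take a rescaled smooth function $\chi$ equal to 1 for $|x-x_0|\leq5R/8$ and to 0 for $|x-x_0|\geq3R/4$. The function $R^2(\chi f)(x_0+R\,\cdot)$ is supported in the unit ball and has $C^\alpha$ norm at most $c\|f\|$. The H\"older estimate for second derivatives of the Newtonian potential [15] gives the same bound for its image under $\Pi$. The remainder $(1-\chi)f$ is controlled, for $|x-x_0|\leq R/2$ and $j=0,1$, by
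\[
\int_{|z-x_0|\geq5R/8}|x-z|^{-3-j}\langle z\rangle^{-2}\,dz\leq cR^{-2-j},
\]
as one sees by separating $|z|\leq4R$ from $|z|>4R$. This proves the bound for nonrandom $f$.

For a random kernel, fix $x,x'$. Take a bounded function $h(\xi_1,\dots,\xi_n)$ with $|h|_{p'}\leq1$, where $1/p+1/p'=1$. Let it vanish unless $(y_1,\dots,y_n)$ lies in some compact set of configurations of distinct points that avoid $x$ and $x'$. Split this set into finitely many pieces, each within a product of disjoint closed balls avoiding $x,x'$. On each piece the kernel is a continuous $X$-valued function of the positions, times $s_1\cdots s_n$. Therefore averaging commutes with $\Pi$ and with evaluation at $x,x'$, and
\[
\EE[h\,\Pi f]=\Pi\,\EE[hf].
\]
The nonrandom field $\EE[hf]$ has norm at most $\|f\|$. Apply the bound just proved and take the supremum over $h$. The excluded configurations have probability zero, so duality gives $\|\Pi f\|\leq c\|f\|$. Letting $h$ run through indicators that increase to 1, and using dominated convergence in $L^2(dx)$, we also obtain $\EE\Pi f=\Pi\EE f$.

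Now put $a_n=\|\bd_n\|/n!$. The coefficients of degree $k$ in (5) are bounded by $A^k$ for some $A$. There are $n!/(n_1!\cdots n_k!)$ ordered partitions of an $n$-element set with block sizes $n_1,\dots,n_k$. Thus (6) and (24) give $a_1\leq cQ$ and, for $n\geq2$,
\[
a_n\leq c\sum_{k\geq3}A^k\sum_{n_1+\dots+n_k=n}a_{n_1}\cdots a_{n_k}.
\]
The majorant equation $a=t+c\sum_{k\geq3}(Aa)^k$ has an analytic solution $a(t)$ with $a(0)=0$, by the implicit function theorem. Its coefficients grow at most geometrically. Substituting this majorant into the series for $\bE$ and $W$, we get
\begin{equation}
\|\bd_n\|+\|\bg_n\|+|u_n|_p\leq n!\,(c_1Q)^n . \tag{25}
\end{equation}
Choose $Q_0$ so that $c_1Q_0\leq1/4$ and all these majorants converge for $Q\leq2Q_0$.

Expectation commutes with $\Pi$ and factorizes over the blocks of a partition. So the fields $\EE\bd_n/n!$ obey the recursion of the real equation (6), with $\bD^0=\bC*\rho$. By (25) the real series converges in the norm (23) to a solution, and
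\begin{equation}
\bE_\rho=\sum_n\frac{\EE\bg_n}{n!},\qquad U_\rho=\sum_n\frac{\EE u_n}{n!}. \tag{26}
\end{equation}
In the Poisson case $U=\sum_S\nu^{-|S|}u_{|S|}(\xi_S)$, and the mean number of $n$-element sets $S$ is $\nu^n/n!$. The averaged series converges absolutely by (25), and its sum is $U_\rho$. The same argument applies to the field, which proves (20).

For fixed $N$, the terms of (26) acquire the factors $b_n=N(N-1)\cdots(N-n+1)/N^n$, with $0\leq1-b_n\leq n^2/N$. So the means differ from (26) by $O(1/N)$.

To bound the fluctuations, let $\Delta_aZ$ be $Z$ minus its average over $\xi_a$. Martingale differences satisfy $\EE|\sum Y_a|^p\leq2\sum\EE|Y_a|^p$ for $1\leq p\leq2$ [16]. Take $Y_a=\EE[\Delta_aZ\mid\xi_1,\dots,\xi_a]$ and use Jensen's inequality. This gives
\begin{equation}
|Z-\EE Z|_p^p\leq2\sum_a|\Delta_aZ|_p^p . \tag{27}
\end{equation}
Let $Z$ be a component of $\RE\bE(x)$. Only sets $S$ containing $a$ contribute to $\Delta_aZ$, so (25) gives $|\Delta_aZ|_p\leq(2/N)\sum n(c_1Q)^n$. This proves (21).

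For the energy we subtract Hoeffding's projection [17]:
\[
Y=U-\EE U-\sum_a\big(\EE[U\mid\xi_a]-\EE U\big).
\]
Then $\EE Y=0$, $\EE[\Delta_aY\mid\xi_a]=0$, and $\Delta_b\Delta_aY=\Delta_b\Delta_aU$ for $b\neq a$. Counting the sets that contain both $a$ and $b$ gives $|\Delta_b\Delta_aU|_p\leq4N^{-2}\sum n^2(c_1Q)^n$. Apply (27) to $Y$, and then to each $\Delta_aY$ with $\xi_a$ held fixed. The result is $|Y|_p^p\leq cN^{2-2p}$.

It remains to identify the projection. Put
\[
\psi(\xi)=\sum_n\frac{\EE[u_n\mid\xi_1=\xi]}{(n-1)!}.
\]
The quantity $N(\EE[U\mid\xi_a]-\EE U)$ is the series for $\psi(\xi_a)-\EE\psi$ with the factors $b_n$ inserted. The two therefore differ by $O(1/N)$ in $L^p$.

Replace $s$ by $s(1+th(\xi))$, with bounded $h$ and small $t$. This changes $\rho$ to $\rho+t\rho_h$, where $\int\rho_h\zeta\,dx=\EE[hs\zeta(y)]$. By (26), the derivative of $U_\rho$ at $t=0$ is $\EE[h\psi]$. As in (13), it also equals
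\[
\int\bE_\rho\cdot(\bC*\rho_h)\,dx=\int\phi\rho_h\,dx=\EE[hs\phi(y)].
\]
The integration by parts is justified by $\bE_\rho=O(\jx^{-2})$ and $\phi=O(\jx^{-1})$. Hence $\psi=s\phi(y)$ almost surely. Since $1/N\leq N^{2/p-2}$, we obtain (22), and Theorem 4 is proved.

\bigskip

The many-body terms in (7) therefore carry the whole nonlinearity of the macroscopic theory. For example, (19) averages to $24w_2\int|\bC*\rho|^4dx$. The theory is not the same as Born--Infeld theory with real point charges, since it has neither self-energy nor radiation reaction. Theorem 2 does not exclude collisions, and Theorem 4 concerns weak static mean fields. The macroscopic limit of the motion, and the extension to gravitation and to quantum fields, are left open.

\bigskip

\bigskip

\textbf{REFERENCES}

\bigskip

[1] L. D. Landau and E. M. Lifshitz, The Classical Theory of Fields, Pergamon Press, 1987.

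[2] E. A. Novikov, Algebras of charges, arXiv preprint, September 2005.

[3] H. Crater and L. Lusanna, arXiv:hep-th/0001046, and references therein; D. Alba and L. Lusanna, Int. J. Mod. Phys. A, v. 13, p. 3275 (1998).

[4] J. Frenkel, Z. Phys., v. 32, p. 518 (1925).

[5] G. Bauer, D.-A. Deckert and D. D\"urr, arXiv:1009.3103; arXiv:1009.3105; J. Gratus, arXiv:2108.08644.

[6] M. Born and L. Infeld, Proc. Roy. Soc. A, v. 144, p. 425 (1934).

[7] M. K.-H. Kiessling, arXiv:1107.4126.

[8] H. Carley and M. K.-H. Kiessling, arXiv:1009.1435; M. K.-H. Kiessling, arXiv:1101.3505.

[9] M. K.-H. Kiessling, arXiv:1907.11239.

[10] P. Feinsilver and J. McSorley, Zeons, permanents, the Johnson scheme, and generalized derangements, Int. J. Combinatorics (2011).

[11] E. M. Stein, Singular Integrals and Differentiability Properties of Functions, Ch. II, Princeton University Press, 1970.

[12] L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Section 8.3, Springer, 1983.

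[13] R. D. Driver, Ann. Phys., v. 21, p. 122 (1963).

[14] D. Ruelle, Statistical Mechanics: Rigorous Results, Section 4.4, Benjamin, 1969.

[15] D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, Ch. 4, Springer, 1983.

[16] B. von Bahr and C.-G. Esseen, Ann. Math. Statist., v. 36, p. 299 (1965).

[17] W. Hoeffding, Ann. Math. Statist., v. 19, p. 293 (1948).

\end{document}
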